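\documentclass{amsart}

\usepackage{amsthm,amssymb,amsmath}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{stw}[tw]{Proposition}
\newtheorem{wn}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[tw]{Definition}
\newtheorem{prz}[tw]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal{H}^{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Least gradient problem for $BV$ data in higher dimensions]{Least gradient problem for $BV$ data in higher dimensions: existence, non-existence and strictly convex case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the mean convex domains in $\R^N$, $N\geq 3$, on which the least gradient problem has a solution for every datum in $BV(\partial\Omega)$. The criterion is the divergence of a logarithmic integral of the mean curvature. The logarithm appears with exponent $1$ for $N\geq4$ and Lipschitz boundary, and with exponent $3/2$ for $N=3$ and $C^{1,\alpha}$ boundary. In particular, unlike on the plane, existence may fail on a smooth strictly convex domain. We also show that all $W^{1,p}$ data are attained on all strictly convex domains if and only if $p\geq2$.
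\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain with Lipschitz boundary and let $f\in L^1(\partial\Omega)$. The least gradient problem (LGP) asks for a minimizer in
\begin{equation}\label{lgp}
\inf\Big\{\int_\Omega|Du|,\quad u\in BV(\Omega),\quad Tu=f\Big\},
\end{equation}
where $T$ is the trace operator. Sternberg, Williams and Ziemer \cite{SWZ} solved it for continuous $f$ when $\Omega$ is mean convex and $\partial\Omega$ is nowhere locally area-minimizing; this covers all strictly convex domains. On such domains it is enough that $f$ is continuous almost everywhere, see \cite{Gor2}. Some assumption on $f$ is needed, since there may be no solution for the characteristic function of a fat Cantor set, see \cite{ST}, \cite{DS}.

G\'orny \cite{Gor1} proved that on a strictly convex planar domain with $C^1$ boundary a solution exists for every $f\in BV(\partial\Omega)$. For $N\geq3$ such data may be discontinuous everywhere, and G\'orny and Maz\'on asked whether they are always attained (\cite[Open Problem 6]{GM}, see the account in \cite{Mey}). The closest result to ours is due to Meyer \cite{Mey}. He showed that $BV$ data, and also $W^{s,p}$ data with $0<s<1$ and $sp\geq2$, are attained on those open parts of the boundary which are $C^2$ and have positive mean curvature. This leaves open what happens where the curvature vanishes or is only a measure. In particular, it does not decide whether the theorem of \cite{Gor1} holds in higher dimensions.

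The main result of this paper determines the domains for which the answer is positive. We denote by $\mu$ the mean curvature measure of a mean convex domain, see Section \ref{sec:curv}. If $\partial\Omega$ is $C^2$ with mean curvature $H$, then $\mu=H\,\mathcal{H}^{N-1}$. We set
\begin{equation*}
\gamma=\tfrac32\quad\text{if }N=3,\qquad\gamma=1\quad\text{if }N\geq4.
\end{equation*}
The following statement is the combination of Theorems \ref{tw:exist} and \ref{tw:nonexist}.

\begin{tw}\label{tw:main}
Let $\Omega\subset\R^N$, $N\geq3$, be a bounded mean convex domain with Lipschitz boundary. If $N=3$, assume that $\partial\Omega$ is $C^{1,\alpha}$ for some $\alpha\in(0,1]$. The following are equivalent:
\begin{enumerate}
\item LGP has a solution for every $f\in BV(\partial\Omega)$;
\item LGP has a solution for every $f\in W^{1,1}(\partial\Omega)$;
\item LGP has a solution for every $f=\chi_F$, where $F$ has finite perimeter in $\partial\Omega$;
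\item for every compact set $K\subset\partial\Omega$ with $\mathcal{H}^{N-1}(K)>0$ we have
\begin{equation}\label{logcond}
\int_{\partial\Omega}\Big(\log_+\frac{1}{\dist(X,K)}\Big)^{\gamma}\,d\mu(X)=\infty .
\end{equation}
\end{enumerate}
\end{tw}

The integrand equals $+\infty$ on $K$, so \eqref{logcond} holds whenever $\mu(K)>0$. For $C^{2,\alpha}$ boundaries the criterion reduces to $H>0$ almost everywhere (Corollary \ref{wn:holder}). For $C^2$ boundaries it is strictly weaker, and the two exponents really differ: in Example \ref{ex:c2} the same curvature profile gives existence for $N=3$ and non-existence for $N\geq4$. We do not obtain a characterization for merely Lipschitz boundaries in $\R^3$.

Our second result, proved in Section \ref{sec:convex}, shows that the theorem of \cite{Gor1} is false in every dimension $N\geq3$ and identifies its replacement in the Sobolev scale.

\begin{tw}\label{tw:convex}
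Let $N\geq3$.
\begin{enumerate}
\item If $\Omega\subset\R^N$ is a bounded strictly convex domain, then LGP has a solution for every $f\in W^{1,2}(\partial\Omega)$.
\item There is a bounded strictly convex domain with $C^\infty$ boundary such that for every $p\in[1,2)$ LGP has no solution for some $f\in W^{1,p}(\partial\Omega)$. On this domain it also has no solution for the characteristic function of some set of finite perimeter.
\end{enumerate}
\end{tw}

As in \cite{Gor1}, by the co-area formula almost every superlevel set of a $BV$ datum has finite perimeter; we check the trace one level at a time. On a curve such a set has finitely many gaps. For $N\geq3$ it may have infinitely many holes, with radii satisfying $\sum\rho_i^{N-2}<\infty$, and we compare their effect with that of the curvature at every scale. The counterexamples are built in generations, like the Cantor set examples in \cite{ST} and \cite{Gor1}. Here each generation of holes halves the distance between the minimal surface and the boundary. The holes are chosen by a greedy procedure, and their number is controlled by the area of an auxiliary minimal graph.

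\section{Preliminaries}

We put $d=N-1$ and write points of $\R^N$ as $X=(x,y)\in\R^d\times\R$. By $B_r(x)$ we denote open balls in $\R^d$, with $B_r=B_r(0)$. The open $r$-neighbourhood of $K$ is $K_r$, and $w^\eps$ is the standard mollification of $w$. For small $h>0$ we set
\begin{equation*}
\ell(h)=\big(\log\tfrac1h\big)^{\gamma-1},
\end{equation*}
so that $\ell=1$ for $d\geq3$ and $\ell^2=\log\frac1h$ for $d=2$.

A \emph{chart} is, after a rigid motion, an open cylinder $U\times I$ over a ball $U$, in which $\Omega=\{y>\varphi(x)\}$. Here $\varphi:\R^d\to\R$ is $\Lambda$-Lipschitz and $\varphi(\overline U)\subset I$. Inside a chart we identify $\partial\Omega$ with $U$. This identification is bi-Lipschitz, and it defines $BV(\partial\Omega)$ and $W^{1,p}(\partial\Omega)$. The \emph{thickness} of a set $A$ is the function $x\mapsto\mathcal{H}^1(\{y:(x,y)\in A\})$. For standard facts on $BV$ functions we refer to \cite{AFP}.

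\subsection{Relaxed problem and minimal sets}

The functional
\begin{equation*}
J_f(u)=\int_\Omega|Du|+\int_{\partial\Omega}|Tu-f|\,d\Hd
\end{equation*}
is lower semicontinuous in $L^1(\Omega)$, it has a minimizer in $BV(\Omega)$, and its minimum equals the infimum \eqref{lgp}; see \cite{MRL} and \cite[Lemma 5.5]{Anz}. Hence the solutions of LGP are exactly the minimizers of $J_f$ with trace $f$.

A set $E\subset\Omega$ of finite perimeter is always represented by its points of density one. Its trace is the characteristic function of a set $TE\subset\partial\Omega$. For $u\in BV(\Omega)$ and a.e. $t$ we have $T\{u>t\}=\{Tu>t\}$ up to a null set. By slicing, the following holds in every chart:
\begin{equation}\label{vertical}
\text{for a.e. }x\notin TE\text{ there is }h>0\text{ with }\chi_E(x,\cdot)=0\text{ a.e. on }(\varphi(x),\varphi(x)+h).
\end{equation}
Likewise, the thickness of $E$ is positive a.e. on $TE$.

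\begin{dfn}
Let $F\subset\partial\Omega$ be measurable and let $\E_F(E)=J_{\chi_F}(\chi_E)$. We call $E\subset\Omega$ \emph{$F$-minimal} if $\chi_E$ minimizes $J_{\chi_F}$.
\end{dfn}

Let $S=\R^N\setminus\Omega$ and let $P$ denote the perimeter in $\R^N$. We will use two expressions for the energy:
\begin{align}
\E_F(E)&=P(E)-2\Hd(TE\cap F)+\Hd(F),\label{en1}\\
\E_F(E)&=P(S\cup E)+2\Hd(TE\setminus F)-\Hd(\partial\Omega\setminus F).\label{en2}
\end{align}
Since the perimeter is submodular, $\E_F(E\cup V)+\E_F(E\cap V)\leq\E_F(E)+\E_F(V)$. The next lemma is the boundary version of \cite[Theorem 1]{BGG}.

\begin{lem}\label{lem:levels}
If $u$ minimizes $J_f$, then $\{u>t\}$ is $\{f>t\}$-minimal for every $t\in\R$.
\end{lem}

\begin{proof}
Let $g(s)=\min(\eps,(s-t)_+)$. Both $g$ and $\mathrm{id}-g$ are nondecreasing, so the co-area formula gives $J_f(u)=J_{g(f)}(g(u))+J_{f-g(f)}(u-g(u))$. As $J$ is subadditive in the pair $(f,u)$, the function $g(u)$ minimizes $J_{g(f)}$. We divide by $\eps$ and let $\eps\to0$, using lower semicontinuity and the bound $|J_{f_1}-J_{f_2}|\leq\|f_1-f_2\|_{L^1}$.
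\end{proof}

\begin{lem}\label{lem:cut}
Let $E$ be $F$-minimal, let $O\subset\R^N$ be open and let $A=E\cap O$. Suppose that near $\overline A$ the set $O$ has $C^1$ boundary and there is a $C^1$ vector field $z$ such that $|z|\leq1$ on $\overline A$, $\dv z>0$ on $A$, and $z$ is the inner unit normal of $O$ on $\partial O\cap\overline A$. If $\Hd(TA\cap F)=0$, then $|A|=0$.

In particular, $E$ is contained in the convex hull of $\overline F$.
\end{lem}

\begin{proof}
Let $b=\Hd(\partial^*A\cap\partial O)$. The Gauss--Green formula gives $\int_A\dv z\leq P(E,O)-b$. By \eqref{en1} and minimality,
\begin{equation*}
P(E)\leq P(E\setminus A)\leq P(E)-P(E,O)+b\leq P(E)-\int_A\dv z,
\end{equation*}
so $|A|=0$. For the last claim let $O$ be the exterior of any ball containing $\overline F$ in its interior, and let $z$ be the unit radial field.
\end{proof}

\subsection{Area of graphs}

Let $a(p)=\sqrt{1+|p|^2}$ and $R(q)=\min(|q|,|q|^2)$. For $|p|\leq\Lambda+1$ and all $q\in\R^d$ we have
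\begin{equation}\label{bregman}
cR(q)\leq a(p+q)-a(p)-Da(p)\cdot q\leq\tfrac12|q|^2,\qquad c=c(\Lambda)>0.
\end{equation}
The lower bound follows from uniform convexity for $|q|\leq1$ and from convexity along rays for $|q|>1$. For a function $g$ on a ball $U$ we write
\begin{equation*}
\A(g)=\int_U\sqrt{1+|Dg|^2},\qquad\M g=\dv Da(\nabla g),\qquad\Gamma_g=\{y<g(x)\}.
\end{equation*}

\begin{lem}\label{lem:area}
Let $g$ be $(\Lambda+1)$-Lipschitz and suppose that $\sigma=\M g$ is a signed Radon measure in $U$. Let $A\Subset U\times\R$ be a set of finite perimeter lying above the graph of $g$, with thickness $w$. Then
\begin{equation*}
\limsup_{\eps\to0}\Big(c\int R(\nabla w^\eps)\,dx-\int w^\eps\,d\sigma\Big)\leq P(\Gamma_g\cup A,U\times\R)-\A(g).
\end{equation*}
If the right hand side is nonpositive and $\limsup\int w^\eps d\sigma\leq0$, then $|A|=0$.
\end{lem}

\begin{proof}
Vertical rearrangement of a set into a subgraph does not increase the perimeter (\cite[Lemma 14.7]{Giu}). Thus $w\in BV(U)$ and $\A(g+w)\leq P(\Gamma_g\cup A,U\times\R)$. Jensen's inequality and the convergence $\nabla g^\eps\to\nabla g$ in $L^1_{loc}$ give $\limsup\A(g+w^\eps)\leq\A(g+w)$. Now we integrate the lower bound in \eqref{bregman} with $p=\nabla g$ and $q=\nabla w^\eps$. Under the last assumptions $\nabla w^\eps\to0$ in $L^1$, so the compactly supported function $w$ vanishes.
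\end{proof}

\subsection{Mean curvature measure}\label{sec:curv}

\begin{dfn}
We say that $\Omega$ is \emph{mean convex} if every point of $\partial\Omega$ is the centre of a ball in $\R^N$ such that $P(\Omega)\leq P(\Omega\cup A)$ for all sets $A$ compactly contained in this ball.
\end{dfn}

This is the weak form of nonnegative mean curvature used in \cite{SWZ}. It holds for convex domains, and for $C^2$ boundaries it is equivalent to $H\geq0$.

Consider the first variation $\mathcal V(\xi)=\int_{\partial\Omega}\dv_{\partial\Omega}\xi\,d\Hd$ of a mean convex domain. Fix a chart and a vector $e=(e',1)$ with $|e'|\leq1/(\Lambda+1)$. If $\zeta\geq0$ is smooth and has small support, then the maps $X\mapsto X-t\zeta(X)e$ enlarge $\Omega$ for small $t>0$, so $\mathcal V(\zeta e)\leq0$. By a partition of unity, $\zeta\mapsto-\mathcal V(\zeta e)$ is a nonnegative measure in the chart. For $e'=0$ it is the measure $\M\varphi$, and the measures corresponding to $e'$ and $-e'$ add up to $2\M\varphi$.

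It follows that $\mathcal V$ is a vector-valued measure. Its total variation $\mu$ is the \emph{mean curvature measure}, and in every chart
\begin{equation*}
0\leq\M\varphi\leq\mu\leq C(N,\Lambda)\,\M\varphi .
\end{equation*}
Constant factors will play no role, so \emph{in a chart we write $\mu$ for $\M\varphi$}. By Fubini's theorem, for a compact set $K$ in a chart the integral in \eqref{logcond} is finite if and only if
\begin{equation}\label{dini}
\int_0^{h_1}\mu(K_h)\,\ell(h)\,\frac{dh}{h}<\infty\qquad\text{for some }h_1>0.
\end{equation}

\section{Existence of solutions}

We first test minimality by adding to $E$ a thin layer along the boundary. Proposition \ref{stw:entropy} then shows that a loss of the trace forces \eqref{dini}, and the co-area formula finishes the proof.

\begin{lem}\label{lem:layer}
Let $\Omega$ be mean convex and let $E$ be $F$-minimal. In a chart, let $0\leq v\in W^{1,2}(U)$ be such that $V=\{\varphi<y<\varphi+v\}\Subset U\times I$, and let $w\leq v$ be the thickness of $E\cap V$. Then
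\begin{equation*}
\limsup_{\eps\to0}\Big(c\int R(\nabla w^\eps)\,dx+\int(v-w)^\eps\,d\mu\Big)\leq\frac12\int|\nabla v|^2dx+2\Hd(\{v>0\}\setminus F).
\end{equation*}
\end{lem}

\begin{proof}
Since $\E_F(E)\leq\E_F(E\cup V)$, submodularity gives $\E_F(E\cap V)\leq\E_F(V)$. We have $TV=\{v>0\}$, so by \eqref{en2}
\begin{equation*}
P(\Gamma_\varphi\cup(E\cap V),U\times\R)\leq\A(\varphi+v)+2\Hd(\{v>0\}\setminus F).
\end{equation*}
By \eqref{bregman}, $\A(\varphi+v)-\A(\varphi)\leq\frac12\int|\nabla v|^2-\lim_{\eps\to0}\int v^\eps d\mu$. It remains to apply Lemma \ref{lem:area} with $g=\varphi$ and $A=E\cap V$.
\end{proof}

\begin{stw}\label{stw:entropy}
Let $\Omega$ be as in Theorem \ref{tw:main}, let $F$ have finite perimeter in $\partial\Omega$ and let $E$ be $F$-minimal. If $\Hd(F\setminus TE)>0$, then the integral in \eqref{logcond} is finite for some compact set $K$ of positive measure.
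\end{stw}

\begin{proof}
1. By \eqref{vertical} there are a chart, a number $h_0>0$ and a compact set $Z\subset F$ with $|Z|>0$ such that $\chi_E(x,\cdot)=0$ a.e. on $(\varphi(x),\varphi(x)+h_0)$ for all $x\in Z$. Let $G=U\setminus F$. Take a cube $Q$ centred at a density point of $Z$ such that $2Q\Subset U$ and $|2Q\setminus Z|\leq\eps_0|Q|$, where $\eps_0=\eps_0(d)$ is small.

We cover $G$ as in the boxing inequality \cite{Gus}. The maximal dyadic subcubes $Q_i$ of $2Q$ with $|G\cap Q_i|>2^{-d-1}|Q_i|$ cover almost all of $G\cap2Q$. By maximality $|G\cap Q_i|\leq\frac12|Q_i|$. Let $x_i$ be the centre and $\rho_i$ the diameter of $Q_i$. The relative isoperimetric inequality in each $Q_i$ and the choice of $Q$ give
\begin{equation*}
\sum_i\rho_i^{d-1}\leq CP(G,2Q)<\infty,\qquad\sum_i\rho_i^d\leq C\eps_0|Q|.
\end{equation*}
Thus $(Z\cap Q)\setminus\bigcup_iB_{3\rho_i}(x_i)$ has positive measure. By Egorov's theorem it contains a compact set $K$ with $|K|>0$ such that $|Z\cap B_h(x)|\geq\frac12|B_h|$ for all $x\in K$ and $h\leq h_1$. We take $h_1\leq h_0$ as small as needed below. Constants do not depend on $h$.

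2. Fix $h\leq h_1$ and write $\ell=\ell(h)$. Let $\beta=\alpha/5$ if $d=2$ and $\beta=0$ if $d\geq3$. We call an index $i$ \emph{small} if $\rho_i\leq h/\ell$, \emph{large} if $\rho_i>h^{1-\beta}$, and \emph{medium} otherwise. Only finitely many indices are not small, and medium ones occur only for $d=2$. With $r=h^{1-2\beta}$, put
\begin{equation*}
\eta_i=\min\Big(1,\Big(\frac{|x-x_i|}{\rho_i}-1\Big)_+\Big)\ \ (i\text{ large}),\qquad
\eta_i=\min\Big(1,\frac{\log_+(|x-x_i|/\rho_i)}{\log(r/\rho_i)}\Big)\ \ (i\text{ medium}).
\end{equation*}
Their Dirichlet integrals are at most $C\rho_i^{d-2}$ and $C/\ell^2$ respectively. Fix a cut-off function $\zeta$ supported in $2Q$ and equal to $1$ on $\frac32Q$. Let $v$ be $h$ times the minimum of $\zeta$ and all these $\eta_i$. Up to a null set, $\{v>0\}\cap G$ is covered by the small cubes. Hence the right hand side in Lemma \ref{lem:layer} is at most $Ch\lambda(h)$, where
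\begin{equation*}
\lambda(h)=h+\sum_{\text{small}}\frac{\rho_i^d}{h}+\sum_{\text{medium}}\frac{h}{\ell^2}+\sum_{\text{large}}h\rho_i^{d-2}.
\end{equation*}
The function $w$ from that lemma satisfies $0\leq w\leq h$ and vanishes on $Z$.

3. We claim that every smooth function $q$ with $0\leq q\leq h$ satisfies
\begin{equation}\label{traceineq}
\int_{K_h}q^2\,d\mu\leq Ch\int R(\nabla q)\,dx+\frac Ch\int_Zq^2\,dx.
\end{equation}
Let $x\in K$ and $B=B_{3h}(x)$. Since $\mu$ is the divergence of a field bounded by $1$, testing with $q^2$ times a cut-off function gives
\begin{equation*}
\int_{B_{2h}(x)}q^2\,d\mu\leq C\int_B\Big(|\nabla q^2|+\frac{q^2}{h}\Big)dx.
\end{equation*}
The set $Z$ fills a fixed portion of $B$, so the Poincar\'e inequality yields $\int_Bq^2\leq Ch\int_B|\nabla q^2|+C\int_{Z\cap B}q^2$. Considering separately $|\nabla q|\geq1$ and $|\nabla q|<1$, we get for every $\tau>0$
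\begin{equation*}
|\nabla q^2|\leq\tau q^2/h+(2+\tau^{-1})\,hR(\nabla q).
\end{equation*}
For small $\tau$ the first term is absorbed, and we obtain \eqref{traceineq} with $B_{2h}(x)$ on the left and integrals over $B$ on the right. Summing over a maximal $h$-separated subset of $K$ proves the claim.

4. Let $W=K_h\setminus\bigcup_{\text{medium}}B_r(x_i)$. For large $i$ we have $\rho_i>h$, so $K_h$ misses $B_{2\rho_i}(x_i)$. Therefore $v=h$ on $W$. We use the inequality $h-w^\eps\geq\frac34h-(w^\eps)^2/h$, the uniform convergence $v^\eps\to v$, and \eqref{traceineq} for $q=w^\eps$. As $\int_Z(w^\eps)^2\to0$, Lemma \ref{lem:layer} gives
\begin{equation*}
\frac34h\,\mu(W)\leq\limsup_{\eps\to0}\Big(\int(v-w)^\eps d\mu+\frac1h\int_{K_h}(w^\eps)^2d\mu\Big)\leq Ch\lambda(h).
\end{equation*}
For $d=2$ we may write $\mu=\dv\big(Da(\nabla\varphi)-Da(\nabla\varphi(x_i))\big)$. Testing with a cut-off function and using $\varphi\in C^{1,\alpha}$, we get
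\begin{equation*}
\mu(B_r(x_i))\leq Cr^{1+\alpha}\leq Ch^{1+\beta}\leq Ch/\ell^2 .
\end{equation*}
So in all dimensions $\mu(K_h)\leq C\lambda(h)$.

5. It remains to integrate $\lambda\ell$ with respect to $dh/h$. The first term of $\lambda$ gives a finite integral. If $d\geq3$, the index $i$ contributes at most
\begin{equation*}
\int_0^\infty\min(\rho_i^d/h,\,h\rho_i^{d-2})\,\frac{dh}h=2\rho_i^{d-1}.
\end{equation*}
If $d=2$, we substitute $s=h/\ell(h)$, for which $dh/h\leq ds/s$. While $i$ is small or medium, its term in $\lambda\ell$ equals $\min(\rho_i^2/s,s)$, and this contributes at most $2\rho_i$. While $i$ is large, its term is $h\ell\leq Ch^{1-\beta}$ with $h^{1-\beta}<\rho_i$, and this contributes at most $C\rho_i$. Since $\sum\rho_i^{d-1}<\infty$, we obtain \eqref{dini}.
\end{proof}

\begin{tw}\label{tw:exist}
Let $\Omega$ be as in Theorem \ref{tw:main} and suppose that condition $(4)$ holds. Then for every $f\in BV(\partial\Omega)$ each minimizer of $J_f$ has trace $f$. In particular, $(1)$, $(2)$ and $(3)$ hold.
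\end{tw}

\begin{proof}
Let $u$ be a minimizer. By the co-area formula $F=\{f>t\}$ has finite perimeter for a.e. $t$, and by Lemma \ref{lem:levels} the set $E=\{u>t\}$ is $F$-minimal. Proposition \ref{stw:entropy} shows that $F\setminus TE$ is a null set. The same argument for $\Omega\setminus E$ and $\partial\Omega\setminus F$ shows that $TE\setminus F$ is null. Hence $\{Tu>t\}=\{f>t\}$ up to a null set for a.e. $t$, and $Tu=f$.
\end{proof}

\section{Non-existence of solutions}

In this section $\Omega$ is as in Theorem \ref{tw:main} and $K^0\subset\partial\Omega$ is a compact set of positive measure. We shall remove small balls from the support of the datum until no minimal set has points above a part of $K^0$.

Fix an integer $m\geq3$ and put $\kappa=2^m$. In some chart we move to the origin a density point of $K^0$ at which $\varphi$ is differentiable. If $N=3$, we take the chart over the tangent plane, with $\Lambda=1$. Unless stated otherwise, constants depend only on $N,\Lambda,\alpha,m$. Let $h_*=2^{-j_0}$ be a small number depending only on these parameters. The problem and the finiteness of the integral in \eqref{logcond} are invariant under dilations. After a large dilation we may thus assume that:
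\begin{itemize}
\item the chart contains $B_4\times[-4\Lambda-4,4\Lambda+4]$;
\item $|\varphi(x)-\nabla\varphi(0)\cdot x|\leq h_*/2$ in $B_1$;
\item the set $K=K^0\cap\overline{B_{1/2}}$ satisfies $|K|\geq\frac12|B_{1/2}|$;
\item if $N=3$, then $|\nabla\varphi(x)-\nabla\varphi(x')|\leq|x-x'|^\alpha$ in $B_4$.
\end{itemize}
Note that $\mu(B_2)\leq C$, because $|Da|\leq1$. All sets $F$ below are contained in $B_1$. By Lemma \ref{lem:cut}, every $F$-minimal set $E$ then lies in the chart and satisfies
\begin{equation}\label{start}
E\subset\{|x|\leq1,\ y\leq\varphi(x)+h_*\}.
\end{equation}
We say that $E$ \emph{lies below} $g$ if $E\subset\{y\leq g(x)\}$.

From now on $\A$ is the area over $B_2$. An \emph{obstacle} is a $(\Lambda+1)$-Lipschitz function $\psi\geq\varphi$ on $\R^d$ which equals $\varphi$ outside $B_2$. A \emph{competitor} for $\psi$ is a Lipschitz function $v\leq\psi$ which equals $\varphi$ outside $B_2$. The first lemma rests on the classical translation argument of Hilbert--Haar theory.

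\begin{lem}\label{lem:obstacle}
For every obstacle $\psi$ there is a competitor $v=v[\psi]$, itself an obstacle, such that
\begin{equation}\label{gain}
\A(v')-\A(v)\geq c\int R(\nabla v'-\nabla v)\,dx\qquad\text{for all competitors }v'.
\end{equation}
If $F\subset B_1$ and an $F$-minimal set $E$ lies below $\psi$, then it lies below $v[\psi]$.
\end{lem}

\begin{proof}
1. Let $v$ minimize $\A$ among the $(\Lambda+2)$-Lipschitz competitors. It exists by compactness and is unique by strict convexity. Since $\mu\geq0$, \eqref{bregman} gives $\A(\min(v,\varphi))\geq\A(\varphi)$. Therefore $\A(\max(v,\varphi))\leq\A(v)$, and so $v\geq\varphi$.

For $e\in\R^d$ let $v^\pm(x)=v(x\pm e)\mp(\Lambda+1)|e|$. Then $v^+\leq\psi$. Moreover $v^+(x)\leq v(x)$ if $x\notin B_2$, because there $v=\psi$, and also if $x+e\notin B_2$, because $v\geq\varphi$. Hence $\max(v,v^+)$ and $\min(v,v^-)$ are $(\Lambda+2)$-Lipschitz competitors. Their areas add up to $2\A(v)$, so by uniqueness $v^+\leq v$. This means that $v$ is $(\Lambda+1)$-Lipschitz.

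For any competitor $v'$ the function $v+t(v'-v)$ is now admissible for small $t>0$. Thus $\int Da(\nabla v)\cdot\nabla(v'-v)\geq0$, and \eqref{gain} follows from \eqref{bregman}. It also follows that $\sigma=\M v$ is a nonnegative measure in $B_2$, concentrated on $\{v=\psi\}$.

2. Comparing $E$ with $E\cap\Gamma_v$ in \eqref{en2}, we get $P(S\cup E)\leq P(S\cup(E\cap\Gamma_v))$. As $\Gamma_\varphi\subset\Gamma_v$, submodularity turns this into $P(\Gamma_v\cup E,B_2\times\R)\leq\A(v)$. The thickness $w$ of $E\setminus\Gamma_v$ is supported in $\overline{B_1}$ and satisfies $w\leq\psi-v$. Hence $w^\eps\leq C\eps$ on $\{v=\psi\}$, and $\int w^\eps d\sigma\to0$. By Lemma \ref{lem:area} the set $E\setminus\Gamma_v$ is null.
\end{proof}

The next lemma says that a hole in $F$ pulls down a minimal set which is already close to the boundary. It is a non-degeneracy property in the spirit of \cite{AC}. For $d=2$ the hole may be much smaller than the height of the set, and this is the source of the exponent $3/2$.

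\begin{lem}\label{lem:pin}
There is a constant $M$ such that, if $h_*$ is small enough, the following holds. Let $h\leq h_*$, $\delta=h^{1/m}$, $\rho=Mh/\ell(h)$ and $x_0\in B_1$. Let $F\subset B_1\setminus B_\rho(x_0)$ and let $E$ be $F$-minimal. If $E$ lies below $\varphi+\kappa h$ over $B_\delta(x_0)$, then it lies below $\varphi+|x-x_0|$ over $B_\delta(x_0)$.
\end{lem}

\begin{proof}
We choose $M\geq4\kappa$ first and $h_*$ afterwards. In particular, we may assume that $\rho\leq\delta$.

1. Let $d\geq3$, so that $\rho=Mh$. It suffices to show that no point $X\in E$ lies over $B_{\kappa h}(x_0)$. Suppose that there is one. For $r\leq\rho/2$ the ball $\mathbb B_r\subset\R^N$ centred at $X$ misses $\overline F$, so $P(E)\leq P(E\setminus\mathbb B_r)$ by \eqref{en1}. Hence the positive function $\nu(r)=|E\cap\mathbb B_r|$ satisfies $P(E\cap\mathbb B_r)\leq2\nu'(r)$ for a.e. $r$. The isoperimetric inequality gives $\nu^{d/N}\leq C\nu'$, and so $\nu(\rho/2)\geq c\rho^{d+1}$. On the other hand $\nu(\rho/2)\leq C\kappa h\rho^d$, which is a contradiction for large $M$.

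2. Let $d=2$. We translate $x_0$ to $0$. Let $l$ be the affine function tangent to $\varphi$ at $0$ and let $p=\nabla l$, so that $|p|\leq1$. With $\beta=\alpha/5$ and $r=h^{1-\beta}$ we have
\begin{equation*}
|\varphi-l|\leq h^{1+\beta}\ \text{ in }B_r,\qquad\max(2\rho,\kappa h)\leq r\leq\delta .
\end{equation*}
It is enough to prove the claim over $B_r$. The matrix $L=D^2a(p)^{-1/2}$ satisfies $|x|\leq|Lx|\leq2|x|$. Fix a smooth nondecreasing function $\Theta$ on $[0,\infty)$, constant near $0$, such that
\begin{equation*}
\Theta(s)=\log\frac s3+\frac13-\frac1s\qquad\text{for }s\geq1.
\end{equation*}
Then $\Theta(2)<0<\Theta(4)$. For $s\geq1$ we have $\log s-2\leq\Theta(s)\leq s$ and $\Theta''+\Theta'/s=-s^{-3}$. Define
\begin{equation*}
s(x)=\frac{4|Lx|}{\rho},\qquad g=\frac{\rho}{4\ell}\,\Theta(s),\qquad b=l+g .
\end{equation*}
For small $h$ the factor $\rho/(4\ell)=Mh/(4\log\frac1h)$ is much larger than $h^{1+\beta}$. The barrier $b$ has the following properties in $B_r$.

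(a) $b<\varphi$ where $s\leq2$, and $b>\varphi$ outside $B_\rho$, because there $s\geq4$.

(b) $b>\varphi+\kappa h$ where $|x|\geq r/2$, provided that $M\geq16\kappa/\beta$. Indeed, there $s\geq e^2h^{-\beta/2}$, so $g\geq M\beta h/8\geq2\kappa h$.

(c) $b\leq\varphi+|x|$. For $s\leq2$ this follows from (a). For $s\geq2$ we have $g\leq2|x|/\ell\leq|x|/2$ and $h^{1+\beta}\leq\rho/8\leq|x|/2$.

(d) $\M b\leq C_0/(Mh)$ everywhere, with an absolute constant $C_0$, and $\M b<0$ where $s\geq1$. To see this, note that
\begin{equation*}
|\nabla g|\leq\frac{C}{\ell(1+s)},\qquad|D^2g|\leq\frac{C}{\rho\ell(1+s)^2},\qquad\rho\ell=Mh .
\end{equation*}
This gives the first bound. For $s\geq1$ and large $\ell$,
\begin{equation*}
\M b\leq\tr\big(D^2a(p)D^2g\big)+C|\nabla g||D^2g|\leq-\frac{4}{\rho\ell s^3}+\frac{C}{\rho\ell^2s^3}<0 .
\end{equation*}

3. Let $O=\{x\in B_r,\ y>b(x)\}$ and $A=E\cap O$. By (b) the set $\overline A$ lies over $\overline{B_{r/2}}$. By (a) the trace $TA$ is contained in $B_\rho$ up to a null set, so it misses $F$. Take a cut-off function $\zeta(x)$ equal to $1$ on $\{s\leq1\}$ and supported in $\{s<2\}$, and set
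\begin{equation*}
z(x,y)=\Big(-Da(\nabla b),\ \frac{1}{a(\nabla b)}-\zeta(x)\,\frac{2\kappa h+l(x)-y}{8\kappa h}\Big).
\end{equation*}
On $\overline A$ we have $|y-l|\leq2\kappa h$, so the subtracted term belongs to $[0,\frac12]$. Since $1/a(\nabla b)\geq\frac12$, we get $|z|\leq1$ on $\overline A$. On $\partial O\cap\overline A$ we have $b\geq\varphi$, so $\zeta=0$ by (a), and $z$ is the inner unit normal of $O$. Finally, by (d),
\begin{equation*}
\dv z=-\M b+\frac{\zeta}{8\kappa h}>0\qquad\text{if }M>8\kappa C_0 .
\end{equation*}
Lemma \ref{lem:cut} gives $|A|=0$, and (c) ends the proof.
\end{proof}

We can now choose the holes. For $j\geq j_0$ we put
\begin{equation*}
h_j=2^{-j},\quad\delta_j=h_j^{1/m},\quad\ell_j=\ell(h_j),\quad\rho_j=\frac{Mh_j}{\ell_j},\quad\lambda_j=\mu(K_{3\delta_j})+h_j^{1-2/m}.
\end{equation*}
We assume that $3\delta_{j_0}<\frac12$ and $h_*^{1-1/m}\leq\frac12$.

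\begin{stw}\label{stw:holes}
There are finite sets $Y_j\subset B_1$, $j\geq j_0$, such that
\begin{equation}\label{count}
\#Y_j\leq C\lambda_j\,h_j^{1-d}\,\ell_j^2
\end{equation}
and the following holds. If $F\subset B_1$ misses all the balls $B_{\rho_j}(x)$, $x\in Y_j$, $j\geq j_0$, then no $F$-minimal set has points over $K$.
\end{stw}

\begin{proof}
1. Let $\theta=\dist(\cdot,K)^m$. We construct inductively the sets $Y_j$ and obstacles $v_j$, independent of $F$, such that $v[v_j]=v_j$,
\begin{equation}\label{invariant}
v_j-\varphi\leq\min\big(h_*,\max(h_j,\theta)\big),
\end{equation}
and every $F$-minimal set $E$, with $F$ as in the statement, lies below $v_j$. This proves the last claim, because $v_j\to\varphi$ on $K$. By \eqref{start} and Lemma \ref{lem:obstacle} we may start with $v_{j_0}=v[\varphi+\min(h_*,(2-|x|)_+)]$.

Suppose that $v_j$ is given, and drop the index $j$ in $h,\delta,\ell,\lambda$. Let $\psi_{(0)}=v_{(0)}=v_j$. If there is a point $x_k$ such that
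\begin{equation}\label{greedy}
v_{(k-1)}(x_k)-\varphi(x_k)>\max\big(h/2,\theta(x_k)\big),
\end{equation}
we choose one and set
\begin{equation*}
\psi_{(k)}=\min\big(\psi_{(k-1)},\varphi+|x-x_k|\big),\qquad v_{(k)}=v[\psi_{(k)}].
\end{equation*}
Otherwise we stop.

Since $v_{(k-1)}\leq v_j$, \eqref{invariant} and \eqref{greedy} imply $\theta(x_k)<h$, that is $x_k\in K_\delta\subset B_1$. We deduce that
\begin{equation}\label{nearfar}
\theta\leq\kappa h\ \text{ and }\ v_j\leq\varphi+\kappa h\ \text{ in }B_\delta(x_k),\qquad v_j\leq\varphi+|x-x_k|\ \text{ outside }B_\delta(x_k).
\end{equation}
The first part holds because $\dist(\cdot,K)<2\delta$ in $B_\delta(x_k)$. Outside this ball we have $h\leq|x-x_k|$ and $\dist(x,K)\leq2|x-x_k|$, so $\min(h_*,\theta)\leq h_*^{1-1/m}\dist(x,K)\leq|x-x_k|$.

2. \emph{Each step increases the area by a definite amount.} The function $v_{(k-1)}-v_{(k)}$ is $2(\Lambda+1)$-Lipschitz and vanishes outside $B_4(x_k)$. It exceeds $h/2$ at $x_k$, because $v_{(k)}(x_k)=\varphi(x_k)$. So it exceeds $h/4$ on $B_{ch}(x_k)$. The capacity of $B_{ch}$ in $B_4$ is at least $c'h^{d-2}/\ell^2$, both for $d=2$ and for $d\geq3$. As $v_{(k)}$ is a competitor for $\psi_{(k-1)}$, \eqref{gain} gives
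\begin{equation*}
\A(v_{(k)})-\A(v_{(k-1)})\geq c\int|\nabla v_{(k)}-\nabla v_{(k-1)}|^2dx\geq c\,h^d/\ell^2 .
\end{equation*}

3. \emph{The total increase is small.} Let $g=2(\theta-\kappa h)_+$ and $\widetilde v=\min(v_j,\varphi+g)$. By \eqref{nearfar}, $\widetilde v=\varphi$ in each $B_\delta(x_k)$ and $\widetilde v\leq\varphi+|x-x_k|$ everywhere. So $\widetilde v$ is a competitor for every $\psi_{(k)}$, and $\A(v_{(k)})\leq\A(\widetilde v)$.

Put $w=v_j-\widetilde v\geq0$. Where $\theta\geq2\kappa h$ we have $g\geq\theta\geq v_j-\varphi$. Hence $\{w>0\}\subset\{\theta<2\kappa h\}\subset K_{3\delta}$. On this set $w\leq2\kappa h$ and $|\nabla g|^2\leq Ch^{2-2/m}$. On $\{w>0\}$ we have $\widetilde v=\varphi+g$ and $v_j=\varphi+g+w$, so \eqref{bregman} gives
\begin{equation*}
a(\nabla\widetilde v)-a(\nabla v_j)\leq\tfrac12|\nabla g|^2-Da(\nabla\varphi)\cdot\nabla w .
\end{equation*}
After integration,
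\begin{equation*}
\A(v_{(k)})-\A(v_j)\leq\frac12\int_{\{w>0\}}|\nabla g|^2dx+\int w\,d\mu\leq Ch\lambda .
\end{equation*}

4. By steps 2 and 3 the procedure stops after $n\leq C\lambda h^{1-d}\ell^2$ steps. Let $Y_j=\{x_1,\dots,x_n\}$ and $v_{j+1}=v_{(n)}$. Then $v[v_{j+1}]=v_{j+1}$, and \eqref{invariant} for $j+1$ holds by the stopping rule. Suppose that $E$ lies below $v_j$. By \eqref{nearfar} and Lemma \ref{lem:pin} it lies below each function $\varphi+|x-x_k|$, hence below $\psi_{(n)}$. By Lemma \ref{lem:obstacle} it lies below $v_{j+1}$.
\end{proof}

\begin{tw}\label{tw:nonexist}
Let $\Omega$ be as in Theorem \ref{tw:main}.
\begin{enumerate}
\item[(i)] If condition $(4)$ fails, then LGP has no solution for some $f\in W^{1,1}(\partial\Omega)$ and for some $\chi_F\in BV(\partial\Omega)$.
\item[(ii)] If $\partial\Omega$ is $C^\infty$ and $\Hd(\{H=0\})>0$, then for every $p\in[1,2)$ LGP has no solution for some $f\in W^{1,p}(\partial\Omega)$.
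\end{enumerate}
\end{tw}

\begin{proof}
1. Let $K^0$ be a compact set of positive measure, to be specified later, and apply Proposition \ref{stw:holes}. List all the balls obtained as $B_{r_i}(x_i)$. We have $\lambda_j\leq C$, and $\ell_j^{2-d}=1$ in every dimension. So \eqref{count} gives
\begin{equation*}
\sum_ir_i^d\leq C\sum_{j\geq j_0}\lambda_jh_j\leq Ch_* .
\end{equation*}
For small $h_*$ the set $K'=K\setminus\bigcup_iB_{2r_i}(x_i)$ therefore has positive measure. Take a cut-off function $\zeta$ supported in $B_1$ and equal to $1$ on $K$, and define
\begin{equation*}
F=B_1\setminus\bigcup_iB_{r_i}(x_i),\qquad f=\min\Big(\zeta,\ \inf_i\Big(\frac{|x-x_i|}{r_i}-1\Big)_+\Big).
\end{equation*}
We extend $f$ by zero to the rest of $\partial\Omega$. Both $f$ and $\chi_F$ equal $1$ on $K'$ and vanish outside $F$.

Let $u$ minimize $J_f$ or $J_{\chi_F}$. By Lemma \ref{lem:levels} and Proposition \ref{stw:holes}, for $t>0$ the set $\{u>t\}$ has no points over $K$. Hence $Tu\leq0$ a.e. on $K$, and LGP has no solution for either datum.

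It remains to check the regularity of the data. If $\sum r_i^{d-1}<\infty$, then $F$ has finite perimeter. If $\sum r_i^{d-p}<\infty$, then $f\in W^{1,p}$. Indeed, $f$ is the decreasing limit of finite minima, and the $p$-th powers of their gradients are dominated by the integrable function $|\nabla\zeta|^p+\sum_ir_i^{-p}\chi_{B_{2r_i}(x_i)}$.

2. For (i), let $K^0$ be a set for which the integral in \eqref{logcond} is finite, and let $m=3$. The integral is finite also for the subset $K$. By \eqref{count},
\begin{equation*}
\sum_ir_i^{d-1}\leq C\sum_j\lambda_j\ell_j\leq C+C\sum_jj^{\gamma-1}\mu(K_{3\cdot2^{-j/3}})<\infty,
\end{equation*}
because $\sum_jj^{\gamma-1}\chi_{K_{3\cdot2^{-j/3}}}\leq C+C\big(\log_+\frac1{\dist(\cdot,K)}\big)^\gamma$.

3. For (ii), recall that all derivatives of $H$ vanish a.e. on $\{H=0\}$. Let $K^0$ be a compact set of positive measure on which $H$ vanishes to infinite order, and choose $m\geq3$ with $2/m<2-p$. In this step constants may depend on $\Omega$. By Taylor's formula $\mu(K_{3\delta_j})\leq C\delta_j^m=Ch_j$, so $\lambda_j\leq Ch_j^{1-2/m}$. By \eqref{count},
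\begin{equation*}
\sum_ir_i^{d-p}\leq C\sum_j\lambda_jh_j^{1-p}\ell_j^2\leq C\sum_jj\,h_j^{2-p-2/m}<\infty .\qedhere
\end{equation*}
\end{proof}

This completes the proof of Theorem \ref{tw:main}. For smoother boundaries we do not need to assume mean convexity. The sufficiency part of the next statement is essentially contained in the local theorem of \cite{Mey}.

\begin{wn}\label{wn:holder}
Let $\Omega\subset\R^N$, $N\geq3$, be a bounded domain with $C^{2,\alpha}$ boundary. Then LGP has a solution for every $f\in BV(\partial\Omega)$ if and only if $H>0$ almost everywhere.
\end{wn}

\begin{proof}
Suppose first that $H\geq0$. If $H>0$ a.e., then $\mu(K)>0$ for every $K$ of positive measure, so (4) holds. Otherwise $K=\{H=0\}$ has positive measure and $H\leq C\dist(\cdot,K)^\alpha$, so (4) fails.

If $H<0$ at some point, take a chart in which $\M\varphi\leq0$ and a small ball $F$ in it. By Lemma \ref{lem:cut}, an $F$-minimal set $E$ is compactly contained in the chart. Comparison with the empty set in \eqref{en2} gives $P(S\cup E)\leq P(S)$, so $|E|=0$ by Lemma \ref{lem:area}. By Lemma \ref{lem:levels} there is no solution for $\chi_F$.
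\end{proof}

\section{Strictly convex case}\label{sec:convex}

Here strict convexity means that $\Omega$ is convex and $\partial\Omega$ contains no segment. We make no smoothness assumption, in any dimension. The following theorem gives part (1) of Theorem \ref{tw:convex}.

\begin{tw}\label{tw:h1}
Let $\Omega$ be a bounded strictly convex domain and let $f\in W^{1,2}(\partial\Omega)$. Then every minimizer of $J_f$ has trace $f$.
\end{tw}

\begin{proof}
1. Let $u$ be a minimizer with $Tu\neq f$. After a change of signs, there are $t\in\R$ and $s>0$ such that $\{Tu<t,\ f>t+s\}$ has positive measure and the set $E=\{u>t\}$ has trace $\{Tu>t\}$. By Lemma \ref{lem:levels}, $E$ is $F$-minimal for $F=\{f>t\}$. By \eqref{vertical} there are a chart, $h_0>0$ and a compact set $Z\subset\{f>t+s\}$ with $|Z|>0$ such that $\chi_E(x,\cdot)=0$ a.e. on $(\varphi(x),\varphi(x)+h_0)$ for $x\in Z$.

Take a cut-off function $\zeta$ equal to $1$ on $Z$, and let $\eta=\zeta\min(1,(f-t)_+/s)\in W^{1,2}(U)$. For large $n$ we apply Lemma \ref{lem:layer} with $v=\eta/n$. Since $\{v>0\}\subset F$, its right hand side is at most $C/n^2$. The function $n(v-w)$ is nonnegative and equals $1$ on $Z$. Let $q_n$ be its mollification at a sufficiently small scale. Using $R(q+q')\leq4R(q)+4R(q')$, we obtain
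\begin{equation}\label{qn}
\int\min\big(|\nabla q_n|^2,n|\nabla q_n|\big)\,dx+n\int q_n\,d\mu+n\int_Z|1-q_n|\,dx\leq C .
\end{equation}

2. The mollifications of $\varphi$ are convex and $\Lambda$-Lipschitz, so
\begin{equation*}
\M\varphi^\eps=\tr\big(D^2a(\nabla\varphi^\eps)D^2\varphi^\eps\big)\geq c\,\partial_{11}\varphi^\eps .
\end{equation*}
In the limit $\mu\geq c\,\partial_{11}\varphi$. We slice \eqref{qn} along lines parallel to the first axis. By Fubini's theorem and Fatou's lemma, there is such a line $\mathcal L$ with $\mathcal{H}^1(Z\cap\mathcal L)>0$ and a subsequence for which
\begin{equation*}
\int_{\mathcal L}\min\big(|q_n'|^2,n|q_n'|\big)+n\int_{\mathcal L}q_n\,d\varphi''+n\int_{Z\cap\mathcal L}|1-q_n|\leq C' .
\end{equation*}
Here $\varphi''\geq0$ is the second derivative of the restriction of $\varphi$ to $\mathcal L\cap U$.

3. The first term gives $|q_n(x)-q_n(x')|\leq(C'|x-x'|)^{1/2}+C'/n$ on $\mathcal L$. The third term gives points $x_n\in Z\cap\mathcal L$ with $q_n(x_n)\to1$, and we may assume that they converge. Hence $q_n\geq\frac12$ on a fixed open interval of $\mathcal L\cap U$ for all large $n$. By the second term $\varphi''$ vanishes on this interval. Then $\partial\Omega$ contains a segment, a contradiction.
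\end{proof}

\begin{prz}\label{ex:smooth}
We prove part (2) of Theorem \ref{tw:convex}. Construct a Cantor set $\mathcal C\subset[0,1]$ by removing at stage $n\geq1$ a central gap of length $2^{-n-1}n^{-3/2}$ from each of the $2^{n-1}$ intervals. The total length removed is $\frac14\sum n^{-3/2}<1$, so $|\mathcal C|>0$.

Let $\omega\geq0$ be a continuous function on $\R$ which vanishes exactly on $\mathcal C$. Let $\Psi''=\omega$ with $\Psi'(\frac12)=0$, and put $\Phi(x)=\sum_{k=1}^d\Psi(x_k)$, where now $x_k$ are the coordinates of $x$. The function $\Phi$ is strictly convex and coercive. Take a smooth even function $\vartheta$ with $\vartheta(y)=|y|$ for $|y|\geq1$ and $\vartheta''>0$ on $(-1,1)$. For $c_0>1+\max_{[0,1]^d}\Phi$ define
\begin{equation*}
\Omega=\{(x,y):\ \Phi(x)+\vartheta(y)<c_0\}.
\end{equation*}
This is a bounded convex domain with $C^2$ boundary. On a segment in $\partial\Omega$ both $\Phi$ and $\vartheta$ would be affine. Then $x$ would be constant and $\vartheta$ would be constant on an interval, which is false. So $\Omega$ is strictly convex.

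The part of $\partial\Omega$ where $|y|\geq1$ consists of the two graphs $y=\pm(c_0-\Phi(x))$. On them $H$ is comparable to $\sum_k\omega(x_k)$. On the remaining part $x\notin[0,1]^d$, so the Hessian of $\Phi+\vartheta$ has rank at least two and $H>0$. Thus $H$ vanishes exactly on two copies of $\mathcal C^d$, which have positive measure.

If we take $\omega\in C^\infty$, then $\partial\Omega$ is $C^\infty$. Condition (4) fails as in Corollary \ref{wn:holder}, and Theorem \ref{tw:nonexist} provides all the required data.
\end{prz}

\begin{prz}\label{ex:c2}
Now fix $b>0$. On each gap of stage $n$ let $\omega$ be the tent function of height $n^{-b}$, and outside $[0,1]$ let $\omega=\dist(\cdot,[0,1])$. The domain $\Omega$ is strictly convex and $C^2$, and $H=0$ on a set of positive measure. We claim that
\begin{equation*}
\text{LGP has a solution for every }f\in BV(\partial\Omega)\iff b\leq\gamma-\tfrac12 .
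\end{equation*}
The threshold is therefore $b=1$ for $N=3$ and $b=\frac12$ for $N\geq4$.

For $K=\mathcal C^d$ we have $\dist(x,K)\geq\dist(x_k,\mathcal C)$ for every $k$. So the integral in \eqref{logcond} is at most $C+C\sum_nn^{\gamma-b-3/2}$, which is finite for $b>\gamma-\frac12$.

Conversely, let $K$ have positive measure. If $\mu(K)>0$, then \eqref{logcond} holds. Otherwise we may shrink $K$ and assume that it lies in one copy of $\mathcal C^d$. The intervals of stage $j$ have lengths between $c2^{-j}$ and $2^{-j}$. Hence $K$ meets at least $|K|2^{jd}$ of the cubes formed by their products. Each of these cubes has measure $\mu$ at least
\begin{equation*}
c\,2^{-jd}\sum_{n>j}n^{-b-3/2}\geq c'\,2^{-jd}j^{-b-1/2}.
\end{equation*}
It follows that $\mu(K_{2\sqrt d\,2^{-j}})\geq c'|K|\,j^{-b-1/2}$. For $b\leq\gamma-\frac12$ the series $\sum_jj^{\gamma-1}j^{-b-1/2}$ diverges, so \eqref{dini} fails and \eqref{logcond} holds. The claim follows from Theorem \ref{tw:main}.
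\end{prz}

\end{document}
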